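# The connected monodromy field of $y^2=x^m+a$ in closed form

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *connected monodromy field* of an abelian variety over $\mathbb Q$ is the smallest number field over which the Zariski closure of the image of its $\ell$-adic representation is connected. It is independent of $\ell$ (Serre), and its Galois group is the component group of that closure. For $m\ge3$ and $a\in\mathbb Q^\times$, let $L_{m,a}$ be this field for the Jacobian of $y^2=x^m+a$. Put $L_m=L_{m,1}$.

### Previously known results

Gallese, Goodson and Lombardo [GGL] proved that, for odd $m$,
$$L_m=\mathbb Q(\zeta_m,\Gamma(f_1),\Gamma(f_2),\dots).$$
Here the $f_i$ are equations of the Mumford–Tate group, to be computed for each $m$, and the $\Gamma(f_i)$ are products of Gamma values. They give a similar algorithm for even $m$. They also prove that $L_m/\mathbb Q(\zeta_m)$ is multiquadratic, and trivial when $m$ is an odd prime power. They compute it for odd $m\le105$ and for $m=12,20,24,60$, and they conjecture that its degree is unbounded [GGL, §6.4].

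The sequel [GGL2] gives a procedure for computing the Sato–Tate group. Gallese [Ga] gives an algorithm for the connected monodromy field of a general CM Jacobian. Emory and Goodson [EG] treat curves in this family with $m=p,2p,2^k$.

In the theory of cyclotomic fields, Das [Da] used Gamma monomials to construct quadratic extensions of $\mathbb Q^{\rm ab}$ that are Galois over $\mathbb Q$. Anderson [An] proved that all such extensions are generated by fourth roots of primes and by square roots of sine monomials indexed by pairs of primes. Anderson's theorem is a statement over $\mathbb Q^{\rm ab}$, and it does not say which of these extensions a given Jacobian produces.

I know of no earlier formula for $L_m$, or for its degree, for general $m$. References other than [GGL] are cited from memory, and I could not search the literature.

### New results

Write $m=2^kn$ with $n$ odd, and let $r$ be the number of prime factors of $n$. The letters $p,q$ denote distinct odd primes. Put $p^*=(-1)^{(p-1)/2}p$ and $A_p=\{1,\dots,\frac{p-1}2\}\subset\mathbb F_p^\times$. Define
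$$
u_{pq}=(-1)^{h/2}\prod_{\substack{x\in A_p\\ y\in A_q}}(\zeta_p^x-1)(\zeta_q^y-1)(\zeta_p^x\zeta_q^y-1)\prod_{x\in qA_p\setminus A_p}p(\zeta_p^x-1)\prod_{y\in pA_q\setminus A_q}q(\zeta_q^y-1),
$$
where $h=|A_p||A_q|+|qA_p\setminus A_p|+|pA_q\setminus A_q|$. We will see that $h$ is even.

**Theorem A.** *For every $m\ge3$, with $p<q$ running over the primes dividing $n$,*
$$
L_m=\begin{cases}\mathbb Q\big(\zeta_m,\{\sqrt{u_{pq}}\}_{p<q}\big)&\text{if }4\nmid m,\\[2pt]
\mathbb Q\big(\zeta_m,\{\sqrt{u_{pq}}\}_{p<q},\{\sqrt[4]{p^*}\}_{p\mid n}\big)&\text{if }4\mid m.\end{cases}
$$
*The listed radicals are independent, so*
$$
[L_m:\mathbb Q(\zeta_m)]=\begin{cases}2^{\binom r2}&\text{if }4\nmid m,\\ 2^{\binom{r+1}2}&\text{if }4\mid m.\end{cases}
$$
*For every $a\in\mathbb Q^\times$ we have $L_{m,a}=L_m(a^{1/m_0})$, where*
$$
m_0=\begin{cases}1&\text{if $m$ is odd or }m=4,\\ m&\text{if }m\equiv2\pmod4,\\ m/2&\text{if }4\mid m\text{ and }m>4.\end{cases}
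$$

This replaces the algorithm of [GGL] by a formula, and it proves their unboundedness conjecture with the exact degree. We also determine the component group and the ramification.

**Theorem B.** *Let $m=\prod p^{e_p}$ be odd.*

1. *$L_m$ is the compositum of $\mathbb Q(\zeta_m)$ and all its quadratic extensions that are Galois over $\mathbb Q$ and unramified outside $m$.*
2. *$\operatorname{Gal}(L_m/\mathbb Q)$ has a presentation with generators $\tau_p$ for $p\mid m$ and the following relations: each $[\tau_p,\tau_q]$ is central with square $1$, and*
$$\tau_p^{\varphi(p^{e_p})}=\prod_{q\mid m,\ (p/q)=-1}[\tau_p,\tau_q].$$
3. *$L_m/\mathbb Q(\zeta_m)$ is ramified above a prime $p\mid m$ if and only if $(p/q)=-1$ for some $q\mid m$.*

The method also reaches beyond the hyperelliptic family.

**Theorem C.** *For odd $m\ge3$, the connected monodromy field of the Jacobian of the Fermat curve $x^m+y^m=1$ is $L_m(p^{p/m}:p\mid m)$. It has degree $\prod_{p\mid m}(m/p)$ over $L_m$.*

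These results agree with the degrees computed in [GGL]. Over $\mathbb Q(\zeta_m)$, those are $1,2,8$ for odd $m\le105$ with $r=1,2,3$, and $2,2,2,8$ for $m=12,20,24,60$. For $m=15$, Theorem B gives ramification indices $4$ at $3$ and $8$ at $5$. The discriminant is therefore $3^{12}5^{14}=3243658447265625$, as found there.

The main tool is a congruence for Jacobi sums modulo $4$. It converts every Mumford–Tate relation directly into the square class of a cyclotomic number, with no Gamma values. It is in the spirit of Kummer's and Iwasawa's congruences [Iw], and it makes explicit the link with $4$-torsion used in [GGL, §7.1]. The relation in Lemma 4 is of the kind found by Yamamoto [Ya] and Das. The use of commutators in §5 follows Das and Anderson. Presentations like the one in Theorem B go back to Fröhlich [Fr].

## 2. Reduction to Jacobi sums

Let $K=\mathbb Q(\zeta_m)$, let $\Gamma_K$ be its absolute Galois group, and let $\sigma_t(\zeta_m)=\zeta_m^t$. Fix an odd prime $\ell$ and an embedding $K\subset\overline{\mathbb Q}_\ell$.

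Call a prime $v$ of $K$ *good* if it has degree one and each of $2,m,\ell,a$ is a unit at $v$. For such $v$, let $N$ be its norm and put $f=(N-1)/m$. Let $\chi:\mathbb F_N^\times\to\mu_m$ be the character with $\chi(t)\equiv t^f\pmod v$, and let $\rho$ be the Legendre symbol modulo $N$.

We evaluate characters of $\Gamma_K$ at geometric Frobenius elements. By Chebotarev's theorem, the characters below are determined by their values at almost all good primes, and we denote them by those values. Thus $\chi(b)$ cuts out $K(b^{1/m})$, and $\rho(w)$ cuts out $K(\sqrt w)$.

Let $I=\{j\in\mathbb Z/m:2j\ne0\}$. We use the classical description of the cohomology of $y^2=x^m+a$ by Jacobi sums [We]. The automorphism $(x,y)\mapsto(\zeta_mx,y)$ splits $H^1$ into lines $V_j$, for $j\in I$, with distinct eigenvalues. The group $\Gamma_K$ acts on $V_j$ by
$$
\alpha_j=-\sum_{t\in\mathbb F_N^\times}\chi^j(t)\rho(t+a)=\chi(-a)^j\rho(a)\beta_j,
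\qquad
\beta_j=-\sum_{t\ne0,1}\chi^j(t)\rho(1-t).\tag{1}
$$
We have $\alpha_j\alpha_{-j}=\beta_j\beta_{-j}=|\beta_j|^2=N$ and $\sigma_t\beta_j=\beta_{tj}$.

Put $s(x)=\operatorname{sgn}\sin2\pi x$ and $s_t(j)=s(tj/m)$. For $d=\sum d_j[j]\in\mathbb Z[I]$, put
$$\deg d=\sum d_j,\qquad e(d)=\sum jd_j\in\mathbb Z/m.$$
Call $d$ *balanced* if $\sum d_js_t(j)=0$ for all $t\in(\mathbb Z/m)^\times$, and let $R$ be the group of balanced elements. Since $s_t(j)=\pm1$ on $I$, balanced elements have even degree. For $d\in R$ define
$$
\psi_d=N^{-\deg d/2}\prod_j\beta_j^{d_j},\qquad
\theta_{d,a}=N^{-\deg d/2}\prod_j\alpha_j^{d_j}=\chi(-a)^{e(d)}\psi_d.\tag{2}
$$

The next two lemmas are essentially known (compare [GGL, §§4–5]). We include proofs.

**Lemma 1.** *The characters (2) take values in the roots of unity of $K$. The field $L_{m,a}$ is the extension of $K$ cut out by the $\theta_{d,a}$ for $d\in R$.*

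*Proof.* The Zariski closure $D$ of the image of $\Gamma_K$ is diagonal, and $D^0$ is the identity component of the full monodromy group. An element of $\Gamma_{\mathbb Q}\setminus\Gamma_K$ moves the line $V_1$, so $K\subset L_{m,a}$.

The group $D^0$ is the common kernel of the finite-order characters of $D$, and every character of $D$ is a monomial in the diagonal entries. Also $N=\alpha_1\alpha_{-1}$. So $L_{m,a}$ is cut out by those characters $N^{-b}\prod\alpha_j^{d_j}$ that have finite order. Absolute values show that finite order forces $2b=\deg d$.

For $j\in I$ with $0<j<m$,
$$\beta_j\equiv-\sum_{t\in\mathbb F_N^\times}t^{jf}(1-t)^{(N-1)/2}\pmod v.$$
This is nonzero exactly when $t^{N-1}$ occurs in the expanded polynomial, that is, when $j>m/2$. As $\beta_j\beta_{-j}=N$, we get $\operatorname{ord}_v\beta_j=(1+s_1(j))/2$. Therefore
$$\operatorname{ord}_v\sigma_t\Big(N^{-\deg d/2}\prod\alpha_j^{d_j}\Big)=\tfrac12\sum d_js_t(j).$$
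Thus finite order implies $d\in R$. Conversely, if $d\in R$, the value at each good prime is a unit of $K$ whose conjugates all have absolute value $1$. It is therefore a root of unity in $K$, and Chebotarev's theorem finishes the proof. ∎

Let $B(x)=x-\lfloor x\rfloor-\frac12$ for $x\notin\mathbb Z$, and $B(x)=0$ for $x\in\mathbb Z$. Then $s(x)=2B(2x)-4B(x)$ and $\sum_{i=0}^{b-1}B(x+i/b)=B(bx)$. Hence, for odd $p$,
$$
s(-x)=s(x+\tfrac12)=-s(x),\qquad\sum_{i=0}^{p-1}s(x+i/p)=s(px).\tag{3}
$$

**Lemma 2.** *If $m$ is odd, then $d\in R$ if and only if $\sum d_jB(tj/m)=0$ for all units $t$, and in that case $e(d)=0$. If $4\mid m$ and $d\in R$, then $e(d)$ is even. In particular, $\theta_{d,1}=\psi_d$ whenever $m\not\equiv2\pmod4$.*

*Proof.* Let $m$ be odd and put $b(t)=\sum d_jB(tj/m)$. Then $d$ is balanced exactly when $b(2t)=2b(t)$ for all units $t$. Since $2$ has finite order modulo $m$, this means $b=0$. With representatives $0<j<m$, the equation $b(1)=0$ reads $\sum jd_j=m\deg d/2$. So $e(d)=0$.

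If $4\mid m$, then $t=1+m/2$ is a unit and $s_t(j)=(-1)^js_1(j)$. Subtracting the balance conditions for $1$ and $t$ gives $\sum_{j\text{ odd}}d_js_1(j)=0$. So $\sum_{j\text{ odd}}d_j$ is even. ∎

## 3. A congruence modulo 4

For $z\in\mu_m$, put $c_z=1-z$ if $z\ne1$, and put $c_1=-m$. Choose an additive map $\lambda:\mathbb Z[\zeta_m]\to\mathbb F_2$ with $\lambda(1)=1$. For $j\in I$ and $d\in R$, set
$$
W_j=\prod_{z\in\mu_m,\ \lambda(z^j)=1}c_z,\qquad w_d=(-1)^{\deg d/2}\prod_jW_j^{d_j}.
$$
Let $E=\mathbb Z[\zeta_n,1/n]^\times$.

**Proposition 3.** *Let $d\in R$.*

1. *$\psi_d=\rho(w_d)$. In particular, the class of $w_d$ in $K^\times/K^{\times2}$ is independent of $\lambda$.*
2. *This class is fixed by $\operatorname{Gal}(K/\mathbb Q)$.*
3. *This class has a representative in $E$.*

*Proof.* (1) Write $\rho=(-1)^\kappa$, where $\kappa$ takes values in $\{0,1\}$ and is a homomorphism modulo $2$. Since $\sum_{t\ne0,1}\chi^j(t)=-1$,
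$$\beta_j=1+2\sum_{t\ne0,1}\chi^j(t)\kappa(1-t).$$
The elements $t$ with $\chi(t)=z$ are the $f$ roots of $X^f-z$ in $\mathbb F_N$. If $z\ne1$, the product of $1-t$ over them is $1-z$. If $z=1$, the product over those with $t\neq1$ is $f=-1/m$ in $\mathbb F_N$. Grouping terms according to $z$ gives
$$
\beta_j\equiv1+2\sum_{z\in\mu_m}z^j\kappa(c_z)\pmod{4\mathbb Z[\zeta_m]}.\tag{4}
$$
Also $N\equiv1+2\kappa(-1)\pmod 4$. The map $x\mapsto1+2x$ is an injective homomorphism from the additive group $\mathbb Z[\zeta_m]/2$ to $(\mathbb Z[\zeta_m]/4)^\times$. Hence $\psi_d(v)\equiv1+2T\pmod4$, where
$$T=\frac{\deg d}2\,\kappa(-1)+\sum_{j,z}d_jz^j\kappa(c_z).$$

A root of unity $\xi\equiv1\pmod2$ equals $\pm1$. Otherwise $(\xi-1)/2$ would be a nonzero algebraic integer with all conjugates of absolute value less than $1$. So $\psi_d(v)=(-1)^\epsilon$ for some $\epsilon\in\{0,1\}$, and $T\equiv\epsilon\pmod2$. Applying $\lambda$ gives $\epsilon=\lambda(T)=\kappa(w_d)$.

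(2) For $\sigma\in\operatorname{Gal}(K/\mathbb Q)$, formula (1) gives $\beta_j(\sigma v)=\sigma(\beta_j(v))$. Since $\psi_d$ takes values $\pm1$, we get $\psi_d(\sigma v)=\psi_d(v)$. Thus $w_d$ and $\sigma^{-1}w_d$ define the same quadratic character.

(3) We have $\mathbb Z[\zeta_m]=\mathbb Z[\zeta_{2^k}]\otimes\mathbb Z[\zeta_n]$, and there is a ring homomorphism $\mathbb Z[\zeta_{2^k}]\to\mathbb F_2$. So we can choose $\lambda$ with $\lambda(\xi\eta)=\lambda(\eta)$ for all $\xi\in\mu_{2^k}$ and $\eta\in\mu_n$. Each $W_j$ is then a product of terms
$$
\prod_{\xi\in\mu_{2^k}}c_{\xi\eta}=\begin{cases}1-\eta^{2^k}&\text{if }\eta\ne1,\\-4^kn&\text{if }\eta=1.\end{cases}\tag{5}
$$
Up to squares, these terms lie in $E$. ∎

## 4. Two families of balanced elements

A *half-system* in $\mathbb F_p^\times$ is a set of representatives modulo $\pm1$. Let $H_p$ be the half-system $\{x^{-1}:x\in A_p\}$. We identify a subset of $I$ with the sum of the corresponding basis elements, and write $s_t(S)=\sum_{j\in S}s_t(j)$.

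Define an additive map $\lambda_p:\mathbb Z[\zeta_p]\to\mathbb F_2$ by $\lambda_p(\zeta_p^x)=1$ for $x=0,1$, and $\lambda_p(\zeta_p^x)=0$ for all other $x\in\mathbb F_p$. It is well defined because it respects the single relation $\sum_x\zeta_p^x=0$.

**Lemma 4.** *For $m=pq$ there is a balanced set $S$ with $w_S\equiv u_{pq}\pmod{K^{\times2}}$. Consequently $\sqrt{u_{pq}}\in L_{pq}$, and the square class of $u_{pq}$ in $\mathbb Q(\zeta_{pq})$ is Galois invariant.*

*Proof.* Identify $\mathbb Z/m$ with $\mathbb F_p\times\mathbb F_q$. Put
$$S_p=(H_p\setminus qH_p)\times\{0\},\quad S_q=\{0\}\times(H_q\setminus pH_q),\quad S=(H_p\times H_q)\sqcup S_p\sqcup S_q.$$
By (3), $\sum_xs_t(x,y)=s_t(0,py)$ and $\sum_ys_t(x,y)=s_t(qx,0)$. Sum the first identity over $y\in H_q$ and the second over $x\in H_p$. Any two half-systems $X,Y$ satisfy $Y\setminus X=-(X\setminus Y)$, so we obtain
$$
\begin{aligned}
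s_t(H_p\times H_q)+s_t((-H_p)\times H_q)+2s_t(S_q)&=0,\\
s_t(H_p\times H_q)+s_t(H_p\times(-H_q))+2s_t(S_p)&=0.
\end{aligned}
$$
The middle terms are opposite, so adding gives $s_t(S)=0$.

We have $x^{-1}\in H_p\setminus qH_p$ exactly when $qx\in qA_p\setminus A_p$, and likewise with $p,q$ exchanged. Hence $|S|=h$, and $h$ is even.

Take $\lambda=\lambda_p\otimes\lambda_q$. For $x,y\ne0$, the definition of $W_j$ gives
$$
\begin{aligned}
W_{(x^{-1},y^{-1})}&=pq\,(\zeta_p^x-1)(\zeta_q^y-1)(\zeta_p^x\zeta_q^y-1),\\
W_{(x^{-1},0)}&=q^2p\,(\zeta_p^{qx}-1),\\
W_{(0,y^{-1})}&=p^2q\,(\zeta_q^{py}-1).
\end{aligned}
$$
So $w_S\equiv(pq)^{|A_p||A_q|}u_{pq}$ modulo squares. If the exponent is odd, then $p\equiv q\equiv3\pmod4$, and $pq=p^*q^*$ is a square in $K$. The consequences follow from Lemmas 1 and 2 and Proposition 3. ∎

**Lemma 5.** *We have $\sqrt[4]{p^*}\in L_{4p}$.*

*Proof.* Let $m=4p$ and identify $\mathbb Z/m$ with $\mathbb Z/4\times\mathbb F_p$. By (3),
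$$s_t(1,-y)=-s_t(-1,y)=s_t(1,y),\qquad\sum_ys_t(1,y)=s_t(p,0)=(-1)^{(p-1)/2}s_t(1,0).$$
Let $S=\{1\}\times H_p$ if $p\equiv1\pmod4$, and $S=\{1\}\times(H_p\cup\{0\})$ if $p\equiv3\pmod 4$. The two identities show that $S$ is balanced.

Take $\lambda(\xi\eta)=\lambda_p(\eta)$ for $\xi\in\mu_4$ and $\eta\in\mu_p$. By (5),
$$W_{(1,x^{-1})}=-16p(1-\zeta_p^{4x}),\qquad W_{(1,0)}=-m^2.$$
The numbers $-1$, $p$ and $\zeta_p$ are squares in $K$. So, modulo squares,
$$w_S\equiv\prod_{x\in A_p}(\zeta_p^{2x}-\zeta_p^{-2x})=\pm\sqrt{p^*}.$$
Now apply Lemmas 1 and 2 and Proposition 3. ∎

## 5. Invariant square classes

**Lemma 6.** *Neither $u_{pq}$ nor $-u_{pq}$ is a square in $F=\mathbb Q(\zeta_{pq})$.*

*Proof.* Put $E_p=\mathbb Z[\zeta_p,1/p]^\times$, and define $E_q$ similarly. For $x,y\neq0$ and $z=\zeta_p^x\zeta_q^y$, put $\delta(x,y)=z^{1/2}-z^{-1/2}$, taking the square root in $\mu_{pq}$. This is a unit, it equals $z-1$ up to a square, and $\delta(-x,-y)=-\delta(x,y)$.

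For half-systems $X\subset\mathbb F_p^\times$ and $Y\subset\mathbb F_q^\times$, put
$$D(x)=\prod_{y\in Y}\delta(x,y),\qquad P(X,Y)=\prod_{x\in X}D(x).$$
Then
$$D(x)D(-x)=\pm\operatorname{Norm}_{F/\mathbb Q(\zeta_p)}\delta(x,1)\in E_p.\tag{6}$$
So the class of $P(X,Y)$ modulo $E_pE_qF^{\times2}$ does not depend on $X$. By symmetry it does not depend on $Y$. Taking $X=A_p$ and $Y=A_q$ shows that it is the class of $\pm u_{pq}$. It suffices to show that this class is nontrivial.

Choose primitive roots $g$ modulo $p$ and $g'$ modulo $q$, and take
$$X=\{1,g,\dots,g^{(p-3)/2}\},\qquad Y=\{1,g',\dots,(g')^{(q-3)/2}\}.$$
Let $\sigma,\tau\in\operatorname{Gal}(F/\mathbb Q)$ correspond to $(g,1)$ and $(1,g')$. Multiplying $X$ by $g$, or $Y$ by $g'$, replaces the element $1$ by $-1$ and leaves the set otherwise unchanged.

Suppose that $w^2=P(X,Y)\epsilon_p\epsilon_q$ with $w\in F$, $\epsilon_p\in E_p$ and $\epsilon_q\in E_q$. Put $\gamma=D(1)\,\sigma(w)/w$. By (6),
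$$\gamma^2=D(1)D(-1)\,\sigma(\epsilon_p)/\epsilon_p\in E_p.$$
So $\mathbb Q(\zeta_p,\gamma)/\mathbb Q(\zeta_p)$ is unramified above $q$. But $F/\mathbb Q(\zeta_p)$ is totally ramified above $q$. Hence $\gamma\in\mathbb Q(\zeta_p)$, and $\tau\gamma=\gamma$. This says that
$$\frac{\sigma\tau(w)\,w}{\sigma(w)\,\tau(w)}=\frac{D(1)}{\tau D(1)}=\frac{\delta(1,1)}{\delta(1,-1)}.$$
Exchanging the roles of $p$ and $q$ shows that the same left side equals $\delta(1,1)/\delta(-1,1)$. This contradicts $\delta(-1,1)=-\delta(1,-1)$. ∎

Now let $F=\mathbb Q(\zeta_n)$ and $G=\operatorname{Gal}(F/\mathbb Q)$. Call $w\in F^\times$ *invariant* if $\sigma w/w\in F^{\times2}$ for all $\sigma\in G$. Equivalently, $F(\sqrt w)$ is Galois over $\mathbb Q$. By a *$u$-product* we mean a product of the $u_{pq}$ over a set of pairs $p<q$ of primes dividing $n$.

**Lemma 7.**

1. *If $w\in E$ and $F(\sqrt w)/\mathbb Q$ is abelian, then $w\in\pm F^{\times2}$.*
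2. *For each invariant $w$ there is a unique $u$-product $u$ such that $F(\sqrt{wu})/\mathbb Q$ is abelian. In particular, no nonempty $u$-product lies in $\pm F^{\times2}$.*

*Proof.* (1) The field $F(\sqrt w)$ is unramified outside $2n$. By Kronecker–Weber it lies in $\mathbb Q(\zeta_{(2n)^i})$ for some $i$. The Galois group of the latter over $F$ is the product of $(\mathbb Z/2^i)^\times$ and a group of odd order. Thus $w\in\{\pm1,\pm2\}F^{\times2}$. The prime $2$ is unramified in $F$ and $w$ is a unit above $2$, which excludes $\pm2$.

(2) For invariant $w$ and $\sigma,\tau\in G$, choose lifts to $\Gamma_{\mathbb Q}$ and set
$$b_w(\sigma,\tau)=\frac{[\tilde\sigma,\tilde\tau]\sqrt w}{\sqrt w}\in\{\pm1\}.$$
The group $\operatorname{Gal}(F(\sqrt w)/\mathbb Q)$ is a central extension of the abelian group $G$. So $b_w$ is well defined, bimultiplicative and alternating, and it is trivial exactly when that group is abelian. Also $b_{ww'}=b_wb_{w'}$.

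Write $G=\prod_{p\mid n}\langle\gamma_p\rangle$, where $\gamma_p$ generates the $p$-component of $(\mathbb Z/n)^\times$ under the Chinese remainder theorem. An alternating pairing is determined by its values at $(\gamma_p,\gamma_q)$ for $p<q$.

Apply Lemmas 4 and 6 and part (1) at level $pq$. They show that $\mathbb Q(\zeta_{pq},\sqrt{u_{pq}})$ is Galois and nonabelian over $\mathbb Q$. So $b_{u_{pq}}$ is the pullback of the unique nontrivial alternating $\pm1$-valued pairing on $(\mathbb Z/pq)^\times$. That is, for $p'<q'$,
$$
b_{u_{pq}}(\gamma_{p'},\gamma_{q'})=-1\iff(p',q')=(p,q).\tag{7}
$$
These pairings therefore form a basis of the group of all alternating $\pm1$-valued pairings on $G$. This proves (2). ∎

## 6. Proof of Theorem A

Suppose first that $m\not\equiv2\pmod4$. Let $\mathcal W\subset K^\times/K^{\times2}$ be the group of classes of the $w_d$ for $d\in R$. By Lemmas 1 and 2 and Proposition 3, $L_m=K(\sqrt{\mathcal W})$.

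If $m'\mid m$, the Jacobian for $m'$ is an isogeny factor of the Jacobian for $m$, so $L_{m'}\subset L_m$. By Lemmas 4 and 5 and Kummer theory, $\mathcal W$ contains every $u_{pq}$. If $4\mid m$, it also contains every $\sqrt{p^*}$.

**The case $m$ odd.** Here $K=F$. By Proposition 3, each class in $\mathcal W$ has an invariant representative in $E$. By Lemma 7, it is therefore the class of $\pm u$ for some $u$-product $u$. It remains to show that $-1\notin\mathcal W$.

By (2) and Lemma 2, $L_{m,a}$ does not depend on $a$. For $a=1/4$ the curve is isomorphic to $Y^2+Y=x^m$, which has good reduction at $2$. As $\ell$ is odd, $L_m$ is unramified at $2$, and so $\sqrt{-1}\notin L_m$. Thus the $u_{pq}$ generate $\mathcal W$. They are independent by Lemma 7(2).

**The case $4\mid m$.** Lemma 7(1) gives $E\cap K^{\times2}\subset\pm F^{\times2}$. Let $w\in E$ represent a class in $\mathcal W$. By Proposition 3(2), for each $\sigma\in G$ there is a sign $\epsilon_w(\sigma)$ with
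$$\sigma w/w\in\epsilon_w(\sigma)F^{\times2}.$$
Since $-1\notin F^{\times2}$, this sign is unique, and $\epsilon_w:G\to\{\pm1\}$ is a homomorphism. It is also multiplicative in $w$.

The elements $\sqrt{p^*}$ lie in $E$, and the characters $\epsilon_{\sqrt{p^*}}$ form a basis of $\operatorname{Hom}(G,\{\pm1\})$. So multiplying $w$ by suitable $\sqrt{p^*}$ makes it invariant. By Lemma 7, the result is $\pm u$ modulo squares for some $u$-product $u$. Since $-1\in K^{\times2}$, the $u_{pq}$ and the $\sqrt{p^*}$ generate $\mathcal W$.

For independence, suppose that $w=u\prod_{p\in T}\sqrt{p^*}$ is a square in $K$. Then $w\in\pm F^{\times2}$, so $\epsilon_w=1$ and $T$ is empty. Lemma 7(2) then shows that $u$ is the empty product. Hence $\dim\mathcal W=\binom r2+r=\binom{r+1}2$.

**The case $m=2n$.** For any even $m$ and $a=1$, substituting $t\mapsto1/t$ in (1) gives
$$\alpha_j=\alpha_{m/2-j}.\tag{8}$$
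When $m=2n$, one of $j$ and $n-j$ is even. The $\alpha_j$ with $j$ even are exactly the characters attached to $y^2=x^n+1$. The two curves thus give the same set of characters of $\Gamma_K$, and so $L_{2n}=L_n$.

**General $a$.** By (2), $\theta_{d,a}=\theta_{d,1}\,\chi(a)^{e(d)}$. For odd $m$ we have $e(R)=0$. The same holds for $m=4$, where $R=\mathbb Z([1]+[3])$.

In the remaining cases, $e(R)$ is contained in the subgroup generated by $m/m_0$, by Lemma 2. Take $j=(n+1)/2$ if $m=2n$, and $j=m/4+1$ if $4\mid m$. The element $d=[j]-[m/2-j]$ is balanced and has $e(d)=m/m_0$. By (8), $\theta_{d,1}=1$. So the $\theta_{d,a}$, for $d\in R$, generate the same group as the $\theta_{d,1}$ together with $\chi(a)^{m/m_0}$. This last character cuts out $K(a^{1/m_0})$. ∎

## 7. Proof of Theorem B

(1) Each $K(\sqrt{u_{pq}})$ is Galois over $\mathbb Q$. It is unramified outside $m$, because $u_{pq}\in E$ and $L_m$ is unramified at $2$.

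Conversely, let $K(\sqrt w)$ be Galois over $\mathbb Q$ and unramified outside $m$. Choose $u$ as in Lemma 7(2). Then $K(\sqrt{wu})$ is abelian over $\mathbb Q$ and unramified outside $m$. It lies in some $\mathbb Q(\zeta_{m^i})$, which has odd degree over $K$. So $wu$ is a square in $K$.

(2) The group $Z=\operatorname{Gal}(L_m/K)$ is central in $\operatorname{Gal}(L_m/\mathbb Q)$, since each $K(\sqrt{u_{pq}})$ is Galois over $\mathbb Q$.

An inertia group $I_p$ at $p$ is a central extension of the cyclic group $(\mathbb Z/p^{e_p})^\times$ by the $2$-group $I_p\cap Z$. Hence it is abelian. Its wild subgroup is cyclic of order $p^{e_p-1}$, and its tame quotient is cyclic of order prime to $p$. So $I_p$ is cyclic. Let $\tau_p$ be a generator. By (7), the commutators $[\tau_p,\tau_q]$ for $p<q$ form a basis of $Z$. Therefore the $\tau_p$ generate the whole group.

Let $\Phi$ be an arithmetic Frobenius in the decomposition group attached to $I_p$. Then $\Phi\tau_p\Phi^{-1}\tau_p^{-1}\equiv\tau_p^{p-1}$ modulo wild inertia. The left side has order at most $2$. Raising to the odd power $p^{e_p-1}$ gives
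$$[\Phi,\tau_p]=\tau_p^{\varphi(p^{e_p})}.$$
For $q\ne p$, the component of $\Phi$ in $(\mathbb Z/q^{e_q})^\times$ is $p$. This is an odd power of a generator exactly when $(p/q)=-1$. Expanding the commutator bimultiplicatively gives the stated relation.

The group with the stated presentation has order at most $\varphi(m)2^{\binom r2}$, and it surjects onto $\operatorname{Gal}(L_m/\mathbb Q)$. By Theorem A the surjection is an isomorphism.

(3) The group $I_p\cap Z$ is generated by $\tau_p^{\varphi(p^{e_p})}$. Now use (2) and the independence of the commutators. ∎

The component group for even $m$ follows. For $m=2n$ it is $\operatorname{Gal}(L_n/\mathbb Q)$. For $4\mid m$ and $n>1$, the degrees in Theorem A show that $L_n$ and $\mathbb Q(\zeta_m,\sqrt[4]{p^*}:p\mid n)$ are linearly disjoint over $\mathbb Q(\zeta_n)$. So $\operatorname{Gal}(L_m/\mathbb Q)$ is the fibre product of their Galois groups over $(\mathbb Z/n)^\times$.

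## 8. Proof of Theorem C

Let $m$ be odd. For $j\neq0$ put $g_j=-\sum_{t\ne0}\chi^j(t)\zeta_N^t$. We use four published facts.

* **Frobenius eigenvalues** [We]. The $H^1$ of the Fermat curve is a sum of distinct eigenlines for $\mu_m^2$, indexed by the pairs $(i,j)$ with $i,j,i+j\ne0$. The Frobenius eigenvalues are $g_ig_j/g_{i+j}$. Also $g_jg_{-j}=|g_j|^2=N$.
* **Stickelberger's theorem** [BEW, Ch. 11]. With the normalization $\operatorname{ord}_vN=1$, we have $\operatorname{ord}_vg_j=\frac12-B(j/m)$.
* **The Hasse–Davenport relations** [BEW, Ch. 11]. We have $\beta_j=\chi(4)^jg_j^2/g_{2j}$. For $b\mid m$ and $bj\ne0$,
$$\prod_{i=0}^{b-1}g_{j+im/b}=\chi(b)^{-bj}N^{(b-1)/2}g_{bj}.$$
* **The Yamamoto–Kubert theorem** ([Ya], [Ku]; see also [GGL, §6.3]). If $\sum d_jB(tj/m)=0$ for all units $t$, then $2d$ is an integral combination of the *standard elements*
$$[j]+[-j]\qquad\text{and}\qquad\sum_{i=0}^{b-1}[j+im/b]-[bj]\quad(b\mid m,\ bj\ne0).$$

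The kernel of $e$ is generated by the elements $[i]+[j]-[i+j]$, with the convention $[0]=0$. So the monomials in the Frobenius eigenvalues are the products $N^c\prod g_j^{d_j}$ with $c\in\mathbb Z$ and $e(d)=0$.

Repeat the proof of Lemma 1, using Stickelberger's theorem for the valuations and Lemma 2 to identify the resulting lattice with $R$. It shows that the connected monodromy field is the extension of $K$ cut out by the characters
$$\Psi_d=N^{-\deg d/2}\prod g_j^{d_j}\qquad(d\in R),$$
and that these take values in $\pm\mu_m$.

Since $e(d)=0$, the formula for $\beta_j$ gives $\psi_d(v)=\Psi_d(v)^2/\sigma_2(\Psi_d(v))$. Write $\Psi_d(v)=\epsilon z$ with $\epsilon=\pm1$ and $z\in\mu_m$. Then $\psi_d(v)=z^2/(\epsilon z^2)=\epsilon$. Thus
$$\psi_d=\Psi_d^m.$$

Since $m$ is odd, the group of all $\Psi_d$ is generated by the $\psi_d$ and the $\Psi_{2d}$. The standard elements lie in $R$, and their span contains $2R$. So this group is generated by the $\psi_d$ and the characters of the standard elements.

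The $\psi_d$ cut out $L_m$. The standard elements give the trivial character and the characters $\chi(b)^{-bj}$. These generate the same group as the $\chi(p)^p$ for $p\mid m$, and $\chi(p)^p$ cuts out $K(p^{p/m})$. This proves the formula for the field.

For the degree, suppose a rational number is an $m$-th power in $K$. Its real $m$-th root then generates a real Galois extension of $\mathbb Q$. That root is the only real $m$-th root, so it equals all its conjugates and is rational. Hence the elements $p^p$ generate a subgroup of order $\prod_{p\mid m}(m/p)$ in $K^\times/K^{\times m}$. The corresponding Kummer extension has odd degree, so it is linearly disjoint from $L_m$ over $K$. ∎
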